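# Short proofs of the competitive ratios of online fair division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Tan announced the competitive ratios of online fair division for goods and chores under several fairness notions. We give a short, self-contained proof of every ratio they claim. It uses three symmetries, three greedy principles and elementary adversaries. We also narrow the two intervals left by their new results. For chores with known totals, the ratio for proportionality is Θ(log n), and the ratio for PROPX is at most 4.

## 1. The theorem and earlier work

### Model

There are n ≥ 2 agents with nonnegative additive utilities u₁, …, uₙ on a finite set M of items. Utilities are values for goods and costs for chores. As in [1], zero utilities are allowed.

Items arrive one at a time. A deterministic algorithm sees the utilities of the current item and must assign it irrevocably. Agent i's bundle is Aᵢ, and her *load* is uᵢ(Aᵢ). She is *empty* if she holds no item.

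Utilities are *identical* if all uᵢ equal one function u. We then call u(e) the *size* of e. In the *normalized* model, uᵢ(M) = n for all i. Otherwise the totals are *unknown*.

An allocation is α-fair if the relevant condition below holds for all i and j.

| Notion | Goods (0 ≤ α ≤ 1) | Chores (α ≥ 1) |
|---|---|---|
| EF | uᵢ(Aᵢ) ≥ α uᵢ(Aⱼ) | uᵢ(Aᵢ) ≤ α uᵢ(Aⱼ) |
| EFX, EF1 | uᵢ(Aᵢ) ≥ α uᵢ(Aⱼ − e), e ∈ Aⱼ | uᵢ(Aᵢ − e) ≤ α uᵢ(Aⱼ), e ∈ Aᵢ |
| PROP | uᵢ(Aᵢ) ≥ α uᵢ(M)/n | uᵢ(Aᵢ) ≤ α uᵢ(M)/n |
| PROPX, PROP1 | uᵢ(Aᵢ + e) ≥ α uᵢ(M)/n, e ∉ Aᵢ | uᵢ(Aᵢ − e) ≤ α uᵢ(M)/n, e ∈ Aᵢ |

Here "X" means for every such e, and "1" means for some such e. The condition is vacuous if there is no such e.

The *score* of an allocation is its best α. For chores it may be ∞. An algorithm's *ratio* on an instance is its score divided by the best score of any allocation, with 0/0 = ∞/∞ = 1. Its *competitive ratio* is the infimum of these ratios for goods and the supremum for chores.

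**Theorem 1** (announced by Chen and Tan [1]). *Let φ = (1+√5)/2. The best competitive ratios are as follows. Brackets give lower and upper bounds.*

| | Unknown totals, identical | Unknown totals, general | Normalized, identical, n = 2 | Normalized, identical, n ≥ 3 | Normalized, general, n = 2 | Normalized, general, n ≥ 3 |
|---|---|---|---|---|---|---|
| Goods EF | 1/(n+1) | 0 | 1/2 | 1/n | 1/3 | 0 |
| Goods PROP | – | 0 | – | – | 1/2 | 0 |
| Goods PROPX | 0 | 0 | 1 | 0 | 0 | 0 |
| Chores EF | n+1 | ∞ | 2 | n | 3 | ∞ |
| Chores EFX | ∞ | ∞ | φ | ∞ | ∞ | ∞ |
| Chores EF1 | 1 | ∞ | 1 | 1 | 1 | ∞ |
| Chores PROP | – | n | – | – | 3/2 | [2, n] |
| Chores PROPX | n | n | 1 | 1 | 2 | [n/(n−1), n] |
| Chores PROP1 | 1 | – | 1 | 1 | 1 | 1 |

These are all the entries of Tables 1 and 2 of [1] that rest wholly or partly on that paper. The dashes and omitted rows are results it only quotes.

### Earlier work

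The text of [1] is an extended abstract. It proves two transfer results, its Theorems 3.1 and 3.2, and states its new table entries without proof.

Some neighbouring results were already known:

- Elkind et al. [2] obtained EF1 for identical utilities.
- Neoh, Peters and Teh [3] proved the goods versions of the EF1 and EFX rows, and PROP1 for normalized goods. For EFX see also Melissourgos and Protopapas [4].
- Zhou, Bai and Wu [5] treated maximin shares.

More recently, Neoh and Teh [6] ruled out every nontrivial approximation of PROP1 for general utilities with unknown totals. Their more involved constructions measure the score rather than the ratio. They imply the entries of the second column for which score 1 is always attainable offline.

### What is new

We prove all of Theorem 1, and both transfer theorems, without invoking any result from this literature. The main simplifications are these.

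- A single lemma gives the EF ratio n+1 for unknown totals and the ratio n for n ≥ 3 normalized agents.
- The four two-agent ratios 1/2, 1/3, 3 and 3/2 come from one algorithm and one three-item instance.
- First fit handles four different problems. In particular, exact PROPX for identical chores follows from one telescoping sum.
- The two separate computations in [1, Theorem 3.2] become the single inequality (1−r)(1−p) ≥ 0.

I know of no other complete written proof of Theorem 1. A line-by-line comparison with [1] is therefore possible only for the transfer theorems. Theorem 2 in Section 5 improves the two bracketed entries. Borrowed ideas are credited where they are used.

## 2. Three symmetries

**S1. Identical utilities.** For EF, EFX and EF1, the goods score and the chores score of an allocation are reciprocal: interchange i and j in the definition. Hence so are the optimal scores and the competitive ratios of any algorithm. This is [1, Theorem 3.1].

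**S2. Swapping two bundles** (a folklore device). Let n = 2. Compare the chores allocation (A₁, A₂) with the goods allocation (A₂, A₁), keeping the same utilities. By definition their EF scores are reciprocal.

If the instance is normalized, their PROP scores sum to 2. So do their PROPX scores, because uᵢ(Aᵢ − e) + uᵢ(Aⱼ + e) = 2 for e ∈ Aᵢ and j ≠ i. Swapping is a bijection on allocations and can be done online.

**S3. EF and PROP.** Let n = 2, with normalized utilities. For both goods and chores, an allocation with PROP score x has EF score f(x) = x/(2−x). Since f is increasing, the two notions have the same optimal allocations. We claim that on every instance

$$\text{EF ratio}\ \ge\ f(\text{PROP ratio}).\tag{1}$$

Let p be the optimal PROP score and rp the algorithm's score. If p is 0 or 2, both ratios are 1. If rp = 2 > p, the EF ratio is infinite. Otherwise, since r and p lie on the same side of 1,

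$$(2-r)(2-p)-(2-rp)=2(1-r)(1-p)\ge 0 .$$

Therefore f(rp)/f(p) = r(2−p)/(2−rp) ≥ f(r), which proves (1).

Thus a PROP guarantee r for goods gives an EF guarantee r/(2−r). An EF guarantee s for chores gives a PROP guarantee 2s/(1+s). These are the two parts of [1, Theorem 3.2].

## 3. Algorithms

The guarantees 0 and ∞ are trivial. So is the guarantee n for chores PROP and PROPX, whose scores lie in [1, n].

### 3.1 Least loaded

Utilities are identical here. By S1 it suffices to treat chores.

Let L be the smallest final load. Call the allocation *level* if every nonempty bundle, without its last item, has size at most L. A level allocation is EF1. It is also PROP1, since L ≤ u(M)/n.

**Lemma.** *A level allocation has EF ratio at most n+1. The ratio is at most n if either*

1. *some agent who is not least loaded holds exactly one item, or*
2. *u(M) = n and L ≥ 1/(n−1).*

*Proof.* Let L\* and U\* be the smallest and largest loads of an optimal allocation. If L\* = 0, the ratio is 1, so assume L\* > 0.

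We use a deletion argument from machine covering [8]. Fix a least-loaded agent and delete the last item of every other nonempty bundle. What remains has total size at most nL, and at most (n−1)L in case 1. At most n−1 items were deleted, so some optimal bundle is untouched. Thus L\* ≤ kL, where k = n in general and k = n−1 in case 1. In case 2 we may also take k = n−1, since L\* ≤ 1.

Every item has size at most U\*, so every load is at most L + U\*. The EF score is therefore at most

$$1+\frac{U^*}{L}\ \le\ 1+k\,\frac{U^*}{L^*}\ \le\ (k+1)\frac{U^*}{L^*}.\qquad\blacksquare$$

**Unknown total.** Use Graham's rule [7]: give each item to a least-loaded agent. The smallest load never decreases, so the result is level. This gives EF ratio n+1, and exact EF1 and PROP1.

**Normalized, n ≥ 3.** Put θ = 1/(n−1), the optimal ratio for machine covering with known total size [9]. We hold one agent in reserve, a familiar device in such scheduling problems.

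Keep agent n empty and run Graham's rule on the others until one of the following happens:

- (a) an item of size at least θ arrives, which we give to agent n;
- (b) all the other loads have reached θ.

From then on, run Graham's rule on all n agents.

In the first phase, items smaller than θ are put on loads smaller than θ. So this phase uses total size less than 2(n−1)θ = 2, and it must end with more than n−2 ≥ θ still to be assigned. Hence agent n finishes with load at least θ. This is immediate in case (a), and in case (b) she receives every item until she reaches θ.

It follows that every item, in either phase, is put on a load no larger than any final load. The allocation is therefore level.

If L ≥ θ, case 2 of the Lemma applies. If L < θ, then (a) occurred and agent n was never again least loaded, so case 1 applies. The EF ratio is at most n.

### 3.2 First fit

Utilities are identical and normalized here.

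**Chores PROPX, any n.** Call a bundle *acceptable* if removing any one item leaves size at most 1. Subsets of acceptable bundles are acceptable. Give each item to the lowest-numbered agent whose bundle stays acceptable. We need only show that such an agent exists.

Suppose that everyone refuses an item e. Let μᵢ be the smallest item size in the current set Aᵢ ∪ … ∪ Aₙ ∪ {e}, and let μₙ₊₁ = u(e). Agent i has refused e and every item held by a later agent. In particular, she has refused an item of size μᵢ₊₁. Adding that item to her current bundle is still unacceptable, so

$$u(A_i)+\mu_{i+1}-\mu_i>1 .$$

Summing over i gives Σ u(Aᵢ) + u(e) − μ₁ > n, contradicting u(M) = n.

**Two agents.** Fix a capacity c with 1 ≤ c < 2. Agent 1 takes each item that keeps her load at most c, and agent 2 takes the rest. Let a ≤ c be agent 1's final load. Then

$$a+u(e)>c\quad\text{for all }e\in A_2. \tag{2}$$

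If A₂ has at least two items, (2) gives 2−a > 2(c−a). Hence

$$|A_2|=1\quad\text{or}\quad a>2c-2. \tag{3}$$

Three choices of c give three results.

- **Goods PROPX: c = 1.** Agent 2 has load at least 1, and (2) is the PROPX condition for agent 1.

- **Chores EF: c = 4/3** (the threshold of [10]). If a ≥ 2/3, both loads lie in [2/3, 4/3], so the score is at most 2. Otherwise, by (3), agent 2 holds a single item of size above 4/3, and the allocation is optimal.

- **Chores EFX: c = √5−1** (compare [3, 4]). Here c = φ(2−c) and 2−c = φ(2c−2). Agent 1 has a ≤ φ(2−c) ≤ φ u(A₂). Agent 2 either holds one item or, by (2) and (3), has u(A₂ − e) < 2−c < φa for every e ∈ A₂. The score is at most φ.

### 3.3 Best bidder

Utilities are general and normalized here. Following Zhou, Bai and Wu [5], we give each item to the agent best suited to it until a threshold is reached.

**Chores PROP1, any n.** Call an agent *active* while her load is at most 1. Give each item to the active agent for whom it is cheapest.

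Suppose that the last active agent z becomes inactive. Every item so far costs z at least what it costs its owner. Her total cost is then at least the sum of the loads, which exceeds n. This is impossible. So the rule is always defined, and each bundle without its last item costs its owner at most 1.

**Chores EF1, n = 2.** Since the totals are 2, a nonempty agent i satisfies EF1 exactly when

$$u_i(A_i-e)+\tfrac12u_i(e)\le1\quad\text{for some }e\in A_i. \tag{4}$$

A similar half-item test is used for goods in [3].

Offer each item e to the agent i for whom it is cheaper. She takes it if her current load plus uᵢ(e)/2 is at most 1. At the first refusal, give e and all later items to the other agent j.

An agent who has received only accepted offers is empty or satisfies (4) with her last item. If i refuses e, then

$$u_j(A_i)+\tfrac12u_j(e)\ \ge\ u_i(A_i)+\tfrac12u_i(e)\ >\ 1 .$$

Subtracting from uⱼ(M) = 2 gives (4) for j.

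**Goods PROP, n = 2.** Give each item to the agent who values it more, as long as her load stays below 1/2. This must fail at some item e, since otherwise u₁(M) < 1. The bundles B₁, B₂ just before e satisfy

$$u_j(B_i)\le u_i(B_i)<\tfrac12 . \tag{5}$$

Consider two completions. In completion i, agent i gets Bᵢ + e and the other agent gets everything else. Their scores s₁ and s₂ can be computed now, because the totals are known. Commit to the better one.

Say e was due to agent 1, so u₁(e) ≥ u₂(e) and u₁(B₁ + e) ≥ 1/2. If u₂(e) ≤ 1, completion 1 leaves agent 2 at least 2 − 1/2 − 1, so s₁ ≥ 1/2.

Otherwise both agents value e above 1. Put rᵢ = 2 − uᵢ(e). Someone must go without e, so the optimal score is at most max(r₁, r₂). By (5),

$$s_1=r_2-u_2(B_1)\ge u_2(B_2)\ge u_1(B_2)=r_1-s_2 .$$

Thus s₁ + s₂ ≥ r₁, and symmetrically s₁ + s₂ ≥ r₂. The better completion achieves at least half the optimum.

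So the goods PROP ratio is at least 1/2. Applying S3, S2 and S3 in turn gives the guarantees **1/3 for goods EF, 3 for chores EF and 3/2 for chores PROP**.

## 4. Adversaries

An impossibility for identical utilities also holds for general utilities. One for normalized instances also holds for unknown totals.

A pair (x, y) denotes an item with utility x for agent 1 and y for agent 2. We may name the agents after seeing the algorithm's choices. An agent's *remainder* is n minus her utility for the items sent so far. The parameter ε ≤ 1/2 is positive and tends to 0.

### A1. Chores EF, identical utilities

*Unknown total.* Send n items of size 1. If someone is empty, stop: the ratio is ∞. Otherwise send n−1 items of size n. Some load stays at 1 and some load is at least n+1. Offline, all loads can equal n.

*Normalized, n ≥ 3.* Send n−1 items of size θ = 1/(n−1). If two go to the same agent, finish with one item of size n−1. Someone is then empty, whereas one item each has a finite score.

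Otherwise finish with n−1 items of size 1. Only one agent was empty and at least two unit items arrive, so some load is at least 1+θ. Someone gets no unit item and has load at most θ. The score is at least (1+θ)/θ = n. Offline, all loads can equal 1.

*Normalized, n = 2.* Send 1/3, 1/3. If they go together, finish with 2/3, 2/3. Otherwise finish with 1, 1/3. Either way some load is at least 4/3, so the score is at least 2. Offline, both loads can equal 1.

By S1, the reciprocal bounds hold for goods.

### A2. EF and PROP, two normalized agents

Send the good (1/2, 1/2), and say agent 1 takes it. Finish with (0, 1/2) and (3/2, 1). Whoever misses the last good has load at most 1/2. Offline, giving the last good to agent 1 and the others to agent 2 has score 1.

The goods ratios are thus at most 1/2 for PROP and f(1/2) = 1/3 for EF. By S2, the chores ratios are at least 3/2 and 3.

### A3. EF and PROP, the other general cases

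Start with an item of utility 1 for everyone, and say agent 1 takes it.

*Goods.* For n = 2 with unknown totals, finish with (1, 0). For n ≥ 3, normalized, send one item worth n−1 to agent 1 and nothing to the others. Then send n−2 items, each worth nothing to agent 1 and (n−1)/(n−2) to the others.

In both cases one of the agents 2, …, n gets value 0, while offline everyone can get positive value. The EF and PROP ratios are 0.

*Chores.* Send n−1 more items, each costing 1 to agents 2, …, n.

- For unknown totals, let them all be free for agent 1. The PROP score is n and the EF score is ∞.
- For n ≥ 3, normalized, let one cost her n−1 and the rest be free. Some other bundle costs her nothing, so the EF score is ∞.

In both cases, one item each, with a free item for agent 1, is EF and PROP.

*Chores PROP, normalized, n ≥ 3.* Instead, let the second item cost 1 to agent 1 and 2 to the others. Some load reaches 2. Offline, agent 1 takes the second item and agent 2 the first, each at cost 1.

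Now *pad* the instance: for each agent, send an item that costs her remainder to her and nothing to anyone else. Padding is free offline, so the ratio is at least 2.

### A4. Goods PROPX and chores EFX, identical utilities

Send two small items of sizes ε² and ε. If they go together, send n−2 large items. Otherwise send n−1 large items. The large items, if there are any, share the remainder equally, so each has size above 1. The instance is normalized when n ≥ 3. For n = 2 we use it in the model with unknown totals.

*Together.* Someone is empty. For chores, the EFX score is ∞, while one item each has score 1. For goods, the empty agent has u(Aᵢ + e) = ε² for some e, while one item each gives u(Aᵢ + e) ≥ ε + ε² for all i and all e ∉ Aᵢ. The PROPX ratio is at most ε if n ≥ 3, and at most 2ε if n = 2.

*Apart.* Some agent gets no large item. Her load is at most ε and she misses a small item, so the goods PROPX score is at most 2ε. There are n+1 items, so some bundle contains a large item and another item. The chores EFX score is thus at least 1/ε. Offline, putting the small items together and each large item alone has score 1 for both notions.

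### A5. Chores EFX, two identical normalized agents

Let b = 2√5−4 and d = 3−√5. Then b + 2d = 2, d = φb and b + d = φd. Send items of sizes 0 and b.

If they go apart, finish with one item of size 2d. The score is at least 2d/b > φ, while the allocation {0, b}, {2d} is EFX.

If both go to agent 1, finish with d, d. If she takes either of these, the score is at least (b+d)/d = φ. Otherwise it is at least d/b = φ. The allocation {b, d}, {0, d} is EFX.

### A6. Chores PROPX, identical utilities, unknown total

Send sizes 1, 1/ε, 1/ε², … until some agent gets a second item. That item is at least a fraction 1−ε of the total. Removing her first item shows that the score is at least n(1−ε). The optimal score is 1, by Section 3.2 applied to the rescaled instance.

### A7. Chores PROPX, normalized, and its two-agent consequences

Take 1/ε to be an integer. Send small items that cost 0 to the currently empty agents and ε to the others. Stop when nobody is empty or when n/ε items have been sent. Let z be an agent who is still empty, or else the last to become nonempty. Finish with one item costing every agent her remainder.

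All small items are free for z. Giving them to z, and the final item to someone else, is PROPX and EFX.

Let α be the algorithm's PROPX score, and let agent j hold kⱼ small items. Her first small item is free for her. So if kⱼ ≥ 1, her whole load is at most α. In all cases, kⱼε ≤ α + ε.

We claim that n ≤ (n−1)(α+ε).

- If z holds no small item, the other n−1 agents hold all n/ε of them, and the claim follows.
- If z holds a small item and the final item, then α ≥ n.
- Otherwise z holds exactly one item, and some i ≠ z holds the final item and a small item. Then n = uᵢ(M) ≤ α + (n−2)(α+ε) + ε.

Hence α ≥ n/(n−1) − ε.

For n = 2, this means uᵢ(Aᵢ − e) ≥ 2−ε for some i and some e ∈ Aᵢ. The other bundle then costs i at most ε, so the **chores EFX** ratio is unbounded. By S2, the **goods PROPX** ratio is at most ε.

### A8. Chores EF1, general utilities

Our instances have at most n+1 items, so their optimal score is 1. With at most n items, use singletons. With n+1 items, give one agent her cheapest item and one more, and give everyone else one item.

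*Unknown totals, n = 2.* Send (1, 1), and say agent 1 takes it. Send (ε, 1/ε). If she takes this too, stop: the score is ∞. Otherwise send (1, 1/ε). Whoever takes it makes the score 1/ε.

*Normalized, n ≥ 3.* For t = 1, …, n−1, send a small item t that costs εⁿ⁻ᵗ to the currently empty agents and εⁿ to the others.

If someone gets a second item, at least two agents are still empty. Finish at once with one item costing everyone her remainder. Someone stays empty, so the score is ∞.

Otherwise, say agent t holds item t for each t < n. Every other small item costs her at most ε times her own. Finish with two items, each costing every agent half her remainder, which is at least 1.

- If agent n takes neither, she is empty while someone holds two items of positive cost. The score is ∞.
- If she takes both, she retains cost at least 1 after a removal, while agent 1's bundle costs her at most ε.
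- If she takes one, some t < n takes the other and retains at least the cost of item t after a removal. A third agent holds only a small item, which costs t at most ε times as much.

The score is always at least 1/ε.

### Completing the proof

An entry equal to 1 needs no adversary. The following table locates the proof of each row.

| Row | Algorithms | Adversaries |
|---|---|---|
| Goods and chores EF | 3.1, 3.2, 3.3 | A1, A2, A3 |
| Goods and chores PROP | 3.3 | A2, A3 |
| Goods PROPX | 3.2 | A4, A7 |
| Chores EFX | 3.2 | A4, A5, A7 |
| Chores EF1 | 3.1, 3.3 | A8 |
| Chores PROPX | 3.2 | A6, A7 |
| Chores PROP1 | 3.1, 3.3 | none needed |

This proves Theorem 1. ∎

## 5. Narrowing the two intervals

This section is not needed for Theorem 1. We write log for log₂.

**Theorem 2.** *For normalized chores with general utilities and n ≥ 3:*

1. *the best PROPX ratio is at most 4;*
2. *the best PROP ratio lies between log n − log log n and 2.72 log n.*

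*Proof of 1.* Call ⌈n/2⌉ of the agents *workers* and the rest *reserves*. A worker is active while her load is at most 2. If an item costs at most 2 to some active worker, give it to the active worker for whom it is cheapest. Otherwise give it to an empty reserve.

As in Section 3.3, some worker always stays active. Otherwise the last active one would have total cost above 2⌈n/2⌉ ≥ n. Every item destined for a reserve so far costs a currently active worker more than 2. There are thus fewer than n/2 such items, and the reserves suffice.

Workers finish with load at most 4, and each reserve holds at most one item. The score is at most 4.

*Proof of 2.* The PROP score is the maximum of 1 and the largest load. We adapt two classical load-balancing arguments.

For the upper bound, we use the greedy rule of Awerbuch et al. [11], analysed as by Caragiannis [12]. Put p = ln n > 1, and assign each item so as to minimize the sum of the p-th powers of the loads. Let x be the final load vector and y an optimal one.

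By greediness and convexity, an item e that the optimum gives to i raises this sum by at most (xᵢ + uᵢ(e))ᵖ − xᵢᵖ. The function t ↦ (xᵢ+t)ᵖ − xᵢᵖ is convex and vanishes at 0, so it is superadditive. Summing over the items gives

$$\|x\|_p^p\le\|x+y\|_p^p-\|x\|_p^p .$$

By the triangle inequality, $(2^{1/p}-1)\|x\|_p\le\|y\|_p$. Since $2^{1/p}-1\ge(\ln2)/p=1/\log n$,

$$\|x\|_\infty\le n^{1/p}(\log n)\,\|y\|_\infty\le 2.72\,(\log n)\,\|y\|_\infty .$$

For the lower bound, we use the halving idea of Azar, Naor and Rom [13]. The bound is trivial for n = 3. For n ≥ 4, let k = ⌊log n − log log n⌋, so that (k+1)2ᵏ ≤ n.

Run a knockout tournament among 2ᵏ agents. A match is an item costing 1 to its two players and k+1 to everyone else, and its recipient advances. After k rounds, send an item costing 1 to the champion and k+1 to everyone else. Stop early if any item goes to an agent for whom it costs k+1. In every case some load reaches k+1.

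Offline, give each completed match to its loser and an interrupted match to either of its players. Give the champion's item, if it was sent, to the champion. All loads are then at most 1.

At most 2ᵏ items were sent, so every agent's total is at most (k+1)2ᵏ ≤ n. Pad as in A3. The ratio is at least k+1 > log n − log log n. ∎

The exact values of these two ratios are not determined here.
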